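# Periodicity of the regularity of saturated powers, and its failure for points in P³

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cutkosky and Kurano proved that the regularity of the symbolic powers of fat points in a weighted projective plane is eventually linear plus periodic, provided that the $s$-invariant exceeds its volume bound. We extend this to arbitrary homogeneous ideals in any number of variables. In characteristic zero we also weaken the hypothesis, so that the result is new even for points in the plane. We then show that our hypothesis cannot be removed. There is a finite set $Z\subset\mathbb P^3_{\mathbb C}$ such that $\operatorname{reg} I_Z^{(n)}$ is $sn+c+1$ when $n$ is a square and $sn+c$ otherwise. For finite sets in $\mathbb P^{12}$, eventual periodicity is undecidable.

## 1. Introduction

Let $K$ be an algebraically closed field. Let $S=K[x_0,\dots,x_N]$, $N\ge2$, be graded by positive integer weights $a_0,\dots,a_N$, with graded maximal ideal $\mathfrak m$. For a finitely generated graded module $M$, put $\operatorname{reg}M=\max\{i+j: H^i_{\mathfrak m}(M)_j\ne0\}$. Let $I\ne0$ be a homogeneous ideal with $\dim S/I\ge1$. When $I$ defines fat points, the saturation $(I^n)^{\rm sat}$ is the symbolic power $I^{(n)}$.

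Map $S$ to a standard graded ring $S'=K[\xi_0,\dots,\xi_N]$ by $x_i\mapsto \xi_i^{a_i}$, and let $\mathcal I$ be the ideal sheaf of $IS'$ on $\mathbb P^N$. Flat base change [CK, §2] gives
$$\operatorname{reg}\mathcal I^n=\operatorname{reg}(I^n)^{\rm sat}+\sum_i(a_i-1).\tag{1}$$

Let $\pi:X\to\mathbb P^N$ be the blow-up of $\mathcal I$. Write $\mathcal I\mathcal O_X=\mathcal O_X(-E)$, and let $H$ be the pullback of a hyperplane. Put
$$s=\min\{t\in\mathbb R: tH-E\text{ is nef}\},\qquad G=sH-E,$$
$$\sigma_I(n)=\operatorname{reg}(I^n)^{\rm sat}-\lfloor sn\rfloor .$$
By [CEL] and (1), $s=\lim \operatorname{reg}(I^n)^{\rm sat}/n$. Thus $s$ and $\sigma_I$ are the invariants studied in [CK].

### Previous results

* Cutkosky and Kurano [CK, Theorems 4.6 and 4.7] treat fat points of multiplicities $e_i$ at smooth points of $\mathbb P(a,b,c)$, with $a,b,c$ pairwise coprime. Put $u=\sum e_i^2$, so that $s\ge\sqrt{abcu}$. They prove that $\sigma_I$ is bounded. They prove that it is eventually periodic if $s>\sqrt{abcu}$ and $K$ has characteristic zero or is $\overline{\mathbb F}_p$.
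* Niu [N1] proved that $\sigma_I$ is bounded for every ideal.
* Niu [N2], extending work of Chardin [Ch], proved that $\sigma_I$ is eventually constant if $s$ is an integer and $\mathcal I(s)$ is globally generated.
* Non-periodic examples were known with rational $s$ in positive characteristic [CHT, Example 4.4], and with irrational $s$ in characteristic zero [Cu].

The recent examples [R] of quadratic growth concern symbolic powers that differ from the saturated powers. They do not bear on $\sigma_I$.

### New results

For rational $s$, let $\mathbf B(G)$ be the stable base locus of $G$. It equals $X$ if no positive multiple of $G$ has a nonzero section. Subvarieties are closed and integral.

**Theorem A.** *Suppose that $\operatorname{char}K=0$, that $s$ is rational, and that*
$$G^{\dim V}\cdot V>0\quad\text{for every subvariety }V\subseteq\mathbf B(G)\text{ with }\dim V\ge2.\tag{$*$}$$
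*Then $\sigma_I$ is eventually periodic.*

Condition $(*)$ is vacuous when $\dim\mathbf B(G)\le1$. It does not require $G$ to be big or semiample.

**Corollary B.** *In each of the following cases, $s$ is rational and $\sigma_I$ is eventually periodic.*

1. *$K$ has characteristic zero or is $\overline{\mathbb F}_p$, and $G^{\dim V}\cdot V>0$ for every subvariety $V\subseteq X$ with $\dim V\ge2$.*
2. *$\operatorname{char}K=0$, $N=2$, and for some $n\ge1$ the ideal $(I^n)^{\rm sat}$ contains a nonzero form of degree $sn$.*
3. *$\operatorname{char}K=0$, $\dim S/I=1$, and for some $n\ge1$ the forms of degree $sn$ in $(I^n)^{\rm sat}$ generate an ideal of height at least $N-1$.*

For fat points in $\mathbb P(a,b,c)$ we have $G^2=s^2-abcu$. So the periodicity theorem of [CK] is the case of (1) in which $N=2$ and $I$ defines fat points.

Part (2) also applies on the boundary $s=\sqrt{abcu}$, which [CK] excludes. For example, let $Z$ be any $d^2$ distinct points on a smooth plane curve $C$ of degree $d\ge3$. The strict transform of $C$ is nef with square zero, so $s=d=\sqrt u$ and (2) applies. If $\mathcal O_C(d)(-Z)$ is not torsion, then $G$ is neither big nor semiample, and none of the earlier periodicity results applies.

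The next two theorems show what can happen without $(*)$. Write $\mathbb N=\{0,1,\dots\}$ and $|a|=\sum a_k$ for $a\in\mathbb Z^r$. For $p\in K[T_1,\dots,T_r]$ and $n\ge1$, put
$$\chi_p(n)=\begin{cases}1&\text{if }p(a)=0\text{ for some }a\in\mathbb N^r\text{ with }|a|=n-1,\\0&\text{otherwise.}\end{cases}$$

**Theorem C.** *Let $\operatorname{char}K=0$, $r\ge2$ and $0\ne p\in K[T_1,\dots,T_r]$. There are a finite reduced set $Z\subset\mathbb P^{r+1}$ and integers $s,c$, with $s^{r+1}>\#Z$, such that*
$$\operatorname{reg}I_Z^{(n)}=sn+c+\chi_p(n)\qquad\text{for all }n\ge1.$$
*If $p$ has rational coefficients, then $Z$ is defined over $\mathbb Q$ and its equations can be computed from $p$.*

**Theorem D.** *Let $\operatorname{char}K=0$ and $0\neq p\in K[T_1,T_2]$. There are an ideal $I$ defining a subscheme of $\mathbb P^2$ supported at one point, and integers $d,k$, such that*
$$\operatorname{reg}(I^n)^{\rm sat}=dn+k+\chi_p(n)\qquad\text{for all }n\ge1.$$

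For $p=T_2-T_1^2-T_1$, the function $\chi_p$ is the indicator function of the squares. The inequality $s^3>\#Z$ is the analogue in $\mathbb P^3$ of the hypothesis $s>\sqrt u$. Hence the direct analogue of the Cutkosky–Kurano theorem is false in $\mathbb P^3$.

In that example $G$ is big, so Theorem A forces $\dim\mathbf B(G)=2$. Thus "$\dim V\ge2$" in $(*)$ cannot be replaced by "$\dim V\ge3$", even for reduced points. Theorem D shows that the hypothesis of Corollary B(2) cannot be weakened to "$s$ is an integer". To my knowledge these are the first non-periodic examples with rational $s$ in characteristic zero.

For $p=T_1+T_2+T_3+1-(T_1+2)(T_2+2)$ we obtain a finite set in $\mathbb P^4$ whose regularity function detects exactly the composite numbers. We also obtain the following.

**Corollary E.** *No algorithm decides, given equations over $\mathbb Q$ for a finite reduced set $Z\subset\mathbb P^{12}_{\mathbb C}$, whether $\sigma_{I_Z}$ is eventually periodic.*

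For fat points in a weighted plane in characteristic zero, one case with rational $s$ is not settled here. It is the case where $s=\sqrt{abcu}$ and no positive multiple of $G$ is effective.

## 2. Cohomology of powers of a nef line bundle

**Theorem 2.1.** *Let $X$ be a projective scheme over $K$, with $\operatorname{char}K=0$. Let $L$ be a nef line bundle such that $L^{\dim V}\cdot V>0$ for every subvariety $V\subseteq\mathbf B(L)$ of dimension at least $2$. Then there is $q\ge1$ with the following property. For every coherent sheaf $\mathcal F$ and every $i\ge1$, the group $H^i(X,\mathcal F\otimes L^{qn})$ is either zero for all $n\gg0$ or nonzero for all $n\gg0$.*

The proof builds on three earlier ideas. The use of algebraic groups is due to Cutkosky and Srinivas [CS]. Finite generation of cohomology through Koszul complexes goes back to the Zariski–Fujita theorem and Ein's proof of it [E]. Koszul complexes are combined with Fujita vanishing in [Kü].

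### Quoted results

**(F)** Fujita vanishing [F], in any characteristic. Let $\mathcal F$ be coherent and $A$ ample on a projective scheme. There is $k_0$ such that $H^i(\mathcal F\otimes A^k\otimes P)=0$ for all $i>0$, all $k\ge k_0$ and all nef line bundles $P$.

**(B)** Birkar's theorem [B], in any characteristic. Let $L$ be a nef $\mathbb R$-Cartier divisor on a projective scheme. Its augmented base locus equals its *null locus*, the union of the positive-dimensional subvarieties $V$ with $L^{\dim V}\cdot V=0$.

In particular, the null locus is closed, and it is empty only if $L$ is ample. If $L$ is a line bundle, the null locus is the base locus of $L^m\otimes A^{-1}$ for some $m\ge1$ and some ample $A$. Every irreducible component $V$ of the null locus satisfies $L^{\dim V}\cdot V=0$. Otherwise $L|_V$ would be big, and its null subvarieties would lie in a proper closed subset of $V$.

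**(CS)** [CS, Theorem 7]. In characteristic zero, if a cyclic subgroup is Zariski dense in a connected commutative algebraic group, then each of its infinite subsets is Zariski dense.

**(P)** [BLR, §9.2]. For a projective curve $\Gamma'$, possibly reducible and non-reduced, $\operatorname{Pic}^0(\Gamma')$ consists of the numerically trivial line bundles. The kernel of $\operatorname{Pic}^0(\Gamma')\to\operatorname{Pic}^0(\Gamma'_{\rm red})$ is unipotent.

### Curves

Call a numerically trivial line bundle on a reduced projective curve $\Gamma$ *aperiodic* if the Zariski closure of the subgroup it generates in $\operatorname{Pic}^0(\Gamma)$ is connected. Every numerically trivial line bundle has an aperiodic positive power. The next lemma shows that this one power works on all thickenings of $\Gamma$.

**Lemma 2.2.** *Let $\operatorname{char}K=0$. Let $L$ be a numerically trivial line bundle on a projective curve $\Gamma'$, aperiodic on $\Gamma'_{\rm red}$. Then $h^1(\mathcal F\otimes L^n)$ is eventually constant for every coherent $\mathcal F$ on $\Gamma'$.*

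*Proof.* Let $T'\subseteq\operatorname{Pic}^0(\Gamma')$ and $T\subseteq\operatorname{Pic}^0(\Gamma'_{\rm red})$ be the closures of the groups generated by $L$. The map $T'\to T$ is surjective. By (P) its kernel is unipotent, hence connected in characteristic zero. So $T'$ is connected.

If $T'$ is trivial there is nothing to prove. Otherwise $L$ has infinite order. The function $P\mapsto h^1(\mathcal F\otimes P)$ takes its minimum on a nonempty open subset $U\subseteq T'$. This follows from semicontinuity, applied on an fppf cover of $T'$ carrying a tautological line bundle. By (CS), only finitely many $L^n$ lie outside $U$. ∎

### Koszul complexes

Let $t_1,\dots,t_e$ be sections of a line bundle $Q$ on a projective scheme, with common zero scheme $W$. Let $\mathcal K^\bullet$ be their Koszul complex with coefficients in a coherent sheaf $\mathcal F$, so that
$$\mathcal K^{-j}=\textstyle\bigwedge^jK^e\otimes\mathcal F\otimes Q^{-j}\qquad(0\le j\le e).$$
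Its cohomology sheaves $\mathcal H^b$ are coherent $\mathcal O_W$-modules. They vanish for $b>0$, and $\mathcal H^0=\mathcal F|_W$.

Suppose that $H^a(\mathcal H^b\otimes L^n)=0$ for all $a\ge2$ and all $b$. Then the spectral sequence $H^a(\mathcal H^b\otimes L^n)\Rightarrow\mathbb H^{a+b}(\mathcal K^\bullet\otimes L^n)$ gives
$$\mathbb H^1(\mathcal K^\bullet\otimes L^n)=H^1(\mathcal F|_W\otimes L^n),\qquad \mathbb H^i(\mathcal K^\bullet\otimes L^n)=0\quad(i\ge2).\tag{2}$$

**Lemma 2.3.** *Let $L$ be a nef line bundle on a projective scheme $Y$, with $L^{\dim V}\cdot V>0$ for every subvariety $V$ of dimension at least $2$. Let $\Gamma$ be its reduced null locus, which by (B) is a finite union of curves of $L$-degree zero. Let $\mathcal F$ be coherent on $Y$.*

1. *$H^i(\mathcal F\otimes L^n)=0$ for $i\ge2$ and $n\gg0$.*
2. *If $\operatorname{char}K=0$ and $L|_\Gamma$ is aperiodic, then $h^1(\mathcal F\otimes L^n)$ is eventually constant.*
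3. *If $K=\overline{\mathbb F}_p$, then $h^1(\mathcal F\otimes L^n)$ is eventually periodic.*

*Proof.* If $\Gamma$ is empty, then $L$ is ample and the claims are clear. Otherwise choose $m$ and an ample $A$ such that $L^m\otimes A^{-1}$ has base locus $\Gamma$. Take $k\ge\max(k_0,1)$, with $k_0$ as in (F).

The $k$-th powers of a basis of $H^0(L^m\otimes A^{-1})$ are sections of $Q=L^{mk}\otimes A^{-k}$. Their zero scheme $W$ has support $\Gamma$. Since $\dim W=1$, formula (2) holds for their Koszul complex.

For $j\ge1$, the term $\mathcal K^{-j}\otimes L^n$ is a direct sum of copies of $\mathcal F\otimes A^{kj}\otimes L^{n-mkj}$. By (F) it has no higher cohomology for $n\gg0$. Hence, for $i\ge1$ and $n\gg0$,
$$H^i(\mathcal F\otimes L^n)=\mathbb H^i(\mathcal K^\bullet\otimes L^n)=H^i(\mathcal F|_W\otimes L^n).$$
This proves part 1, and part 2 follows from Lemma 2.2. Part 3 holds because every $\overline{\mathbb F}_p$-point of $\operatorname{Pic}^0(W)$ is torsion. ∎

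### Proof of Theorem 2.1

Let $\Gamma$ be the reduced null locus of $L|_{\mathbf B(L)}$. Replace $L$ by a power $L^q$ whose base locus is $\mathbf B(L)$ and whose restriction to $\Gamma$ is aperiodic. Let $t_1,\dots,t_e$ be a basis of $H^0(X,L)$, possibly empty. Let $W$ be its zero scheme and $\mathcal K^\bullet$ its Koszul complex with coefficients in $\mathcal F$.

Lemma 2.3 applies to $W$. It shows that (2) holds for $n\gg0$, and that $h^1(\mathcal F|_W\otimes L^n)$ is eventually constant.

Let $R$ be a standard graded polynomial ring in $e$ variables. It acts through $t_1,\dots,t_e$ on
$$M^i=\bigoplus_{n\ge0}H^i(X,\mathcal F\otimes L^n).$$
For $n\ge e$, the other hypercohomology spectral sequence reads
$$E_2^{-j,i}=\operatorname{Tor}_j^R(M^i,K)_n\ \Longrightarrow\ \mathbb H^{i-j}(\mathcal K^\bullet\otimes L^n).$$

Fix $i\ge1$, and suppose that $M^{i'}$ is finitely generated for every $i'>i$. For $n\gg0$, all rows above row $i$ then vanish at $E_2$. So no nonzero differential enters or leaves $E_2^{0,i}$, and every other term of total degree $i$ is zero. Therefore
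$$(M^i/R_+M^i)_n\cong\mathbb H^i(\mathcal K^\bullet\otimes L^n)\qquad(n\gg0).\tag{3}$$

If $i\ge2$, the right side is zero by (2), so $M^i$ is finitely generated by the graded Nakayama lemma. By descending induction, $M^i$ is finitely generated for every $i\ge2$. Thus (3) also holds for $i=1$:
$$(M^1/R_+M^1)_n\cong H^1(\mathcal F|_W\otimes L^n)\qquad(n\gg0).$$
The right side has eventually constant dimension. If that constant is positive, then $M^1_n\ne0$ for all $n\gg0$. If it is zero, then $M^1$ is finitely generated.

Finally, the Hilbert function of a finitely generated graded $R$-module is eventually a polynomial. It is therefore eventually zero or eventually positive. ∎

## 3. Proofs of Theorem A and Corollary B

For $n\gg0$ we have $\pi_*\mathcal O_X(-nE)=\mathcal I^n$, and the higher direct images vanish [CEL, Lemma 3.3]. Hence, for such $n$ and all $i,j$,
$$H^i(\mathbb P^N,\mathcal I^n(j))=H^i(X,\mathcal O_X(jH-nE)).\tag{4}$$

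We need Niu's bound [N1]: there is a constant $c_0$ with
$$sn\le\operatorname{reg}\mathcal I^n\le sn+c_0.\tag{5}$$
We recall the argument, which works in any characteristic. If $\mathcal I^n$ is $j$-regular, then $\mathcal I^n(j)$ is globally generated, so $jH-nE$ is nef. This gives the lower bound. For the upper bound, fix an integer $a$ with $aH-E$ ample and a large $k$, and write
$$jH-nE=k(aH-E)+\big((j-ka)H-(n-k)E\big).$$
The second summand is nef if $n\ge k$ and $j-ka\ge s(n-k)$. Now apply (F) and (4).

*Proof of Theorem A.* By Theorem 2.1 we can choose $q$, with $qs\in\mathbb Z$, such that $L=\mathcal O_X(qG)$ has the following property. For each coherent $\mathcal F$ and each $i\ge1$, the vanishing of $H^i(\mathcal F\otimes L^m)$ is independent of $m\gg0$.

Fix $n_0\in\{1,\dots,q\}$ and put $n=n_0+qm$. By (4), for $m\gg0$ the sheaf $\mathcal I^n$ is $(j+qsm)$-regular if and only if
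$$H^i\big(X,\mathcal O_X((j-i)H-n_0E)\otimes L^m\big)=0\qquad(1\le i\le N).\tag{6}$$
For each fixed $j$, this condition is independent of $m\gg0$. By (5), $\operatorname{reg}\mathcal I^n-qsm$ is the least integer $j$ in the fixed interval $[sn_0,sn_0+c_0]$ that satisfies (6). It is therefore eventually constant in $m$. Since $\lfloor sn\rfloor=\lfloor sn_0\rfloor+qsm$, formula (1) shows that $\sigma_I$ is eventually periodic with period $q$. ∎

*Proof of Corollary B.*

1. The divisor $G$ is nef but not ample. By (B) and the hypothesis, $G\cdot C=0$ for some curve $C$. Since $-E$ is $\pi$-ample, $H\cdot C>0$. So $s=(E\cdot C)/(H\cdot C)$ is rational. In characteristic zero, apply Theorem A. Over $\overline{\mathbb F}_p$, take any $q\ge1$ with $qs\in\mathbb Z$. By Lemma 2.3, each of the finitely many relevant conditions (6) is eventually periodic in $m$. Hence so is $\sigma_I$.

2. The degree $sn$ is an integer, so $s$ is rational. The form gives a nonzero section of $\mathcal O_X(nG)$ on the surface $X$. Thus $\dim\mathbf B(G)\le1$, and Theorem A applies.

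3. Again $s$ is rational. The forms give sections of $\mathcal O_X(nG)$, which show that $\dim\pi(\mathbf B(G))\le1$. The map $\pi$ is an isomorphism over the complement of a finite set. So a subvariety of $\mathbf B(G)$ of dimension at least $2$ lies in a fibre of $\pi$, where $G$ is ample. Thus $(*)$ holds. ∎

## 4. Finite sets of points

From now on $\operatorname{char}K=0$. For a zero-dimensional ideal $\mathfrak b$ in the coordinate ring of $\mathbb A^N$, let $\tau(\mathfrak b)$ be the least $m$ such that every polynomial is congruent modulo $\mathfrak b$ to one of degree at most $m$. Let $W\subset\mathbb P^N$ be the scheme defined by $\mathfrak b$. The ideal sequence of $W$ gives the standard formula
$$\operatorname{reg}\mathcal I_W=\tau(\mathfrak b)+1.\tag{7}$$

Our set $Z\subset\mathbb A^{r+1}$ will be a union of grids, one on each of the $\delta$ hyperplanes defined by $z^\delta=1$.

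### 4.1. Encoding the polynomial

For an integer $\delta\ge1$, put $A=K[z]/(z^\delta-1)$ and
$$\Lambda=A[[y_1^{-1},\dots,y_r^{-1}]][y_1,\dots,y_r].$$
Each element of $\Lambda$ is a unique, possibly infinite, $K$-linear combination of monomials $z^ly^u$ with $0\le l<\delta$ and $u\in\mathbb Z^r$. Such a monomial has *degree* $l+|u|$ and *$y$-degree* $|u|$. For $\Phi\ne0$, let $\deg\Phi$ and $\deg_y\Phi$ be the maxima over its monomials. Then
$$\deg_y\Phi\le\deg\Phi\le\deg_y\Phi+\delta-1.\tag{8}$$

Put $P(T)=T_1\cdots T_r\,p(T_1-1,\dots,T_r-1)$. For a tuple $v=(v_1,\dots,v_r)$, write $v^i=\prod v_k^{i_k}$.

**Lemma 4.1.** *There are integers $2\le J<\delta$ and series $v_k\in1+y_k^{-1}A[[y_k^{-1}]]$, for $1\le k\le r$, such that for every $i\in\mathbb Z_{\ge1}^r$,*
$$\min_{0\ne\varphi\in A[y_1,\dots,y_r]}\deg(\varphi v^i)=\begin{cases}J-1&\text{if }P(i)=0,\\ J&\text{if }P(i)\ne0.\end{cases}$$
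*The minimum is attained at $\varphi=1$.*

*Proof.* **Step 1: choice of data.** Write $P=\sum_\nu c_\nu T^{e_\nu}$ with $c_\nu\ne0$. All exponents $e_{\nu,k}$ are positive. For each $\nu$ define a *block*
$$\Theta_\nu=\{(\nu,k,j):1\le k\le r,\ 1\le j\le e_{\nu,k}\}.$$
Let $\Theta$ be the union of the blocks, and write $k(\theta)$ for the middle entry of $\theta\in\Theta$. Put $D=\max e_{\nu,k}$ and $b=rD\ge2$. Choose:

* positive integers $\beta_\theta$ with $\sum_j\beta_{(\nu,k,j)}=D$ for all $\nu,k$;
* scalars $\gamma_\theta$ with $\prod_{\theta\in\Theta_\nu}\gamma_\theta=c_\nu$ for all $\nu$;
* integers $\rho_\theta$ such that, for $q\in\{0,\dots,b\}^\Theta$, we have $\sum q_\theta\rho_\theta=0$ if and only if $q$ is constant on each block.

To find $\rho$, consider the space of rational vectors whose sum on each block is zero. A vector $q$ that is not constant on every block is not orthogonal to this space. So it suffices to avoid finitely many hyperplanes in it and clear denominators.

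Choose an integer $L>b\max|\rho_\theta|$, and put
$$J=Lb,\qquad M=2J,\qquad\delta=Mb+J+1.$$
Define
$$\mu_\theta=z^{(M+L)\beta_\theta+\rho_\theta}\,y_{k(\theta)}^{-M\beta_\theta},\qquad \mu_0=z^{Mb-1}y_1^{J-Mb}.$$
Each of these has $y$-degree at most $-M$, and $\deg\mu_0=J-1$. Set
$$v_1=\exp\Big(\mu_0+\sum_{k(\theta)=1}\gamma_\theta\mu_\theta\Big),\qquad v_k=\exp\Big(\sum_{k(\theta)=k}\gamma_\theta\mu_\theta\Big)\quad(k\ge2).$$

**Step 2: expansion of $v^i$.** We claim that
$$v^i=P(i)\,z^{\delta-1}(y_1\cdots y_r)^{-MD}+(\text{monomials of degree}\le J-1).\tag{9}$$
The displayed monomial has degree $J$.

Expand $v^i=\exp\big(i_1\mu_0+\sum_\theta i_{k(\theta)}\gamma_\theta\mu_\theta\big)$. By (8), terms of $y$-degree less than $-Mb$ have degree at most $J-1$. These include all terms involving $\mu_0$ except $i_1\mu_0$, which has degree $J-1$.

The remaining terms are multiples of $\mu^q=\prod\mu_\theta^{q_\theta}$ with $\beta(q):=\sum q_\theta\beta_\theta\le b$. For these, $\rho(q):=\sum q_\theta\rho_\theta$ lies strictly between $-L$ and $L$.

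If $\beta(q)<b$, then $\deg\mu^q\le L\beta(q)+\rho(q)\le J-1$.

If $\beta(q)=b$, then $\mu^q$ has $y$-degree $-Mb$, and its $z$-exponent is congruent to $\delta-1+\rho(q)$ modulo $\delta$. Its degree is at most $J-1$ unless $\rho(q)=0$. In that case $q$ is constant on each block. The $\beta_\theta$ sum to $b$ on each block, so $q$ is the indicator of a single block $\Theta_\nu$. The corresponding term is $c_\nu i^{e_\nu}z^{\delta-1}(y_1\cdots y_r)^{-MD}$. Summing over $\nu$ proves (9).

**Step 3: other multipliers.** Suppose that $\varphi\ne0$ and $\deg(\varphi v^i)\le J-1$. Then $\deg_y\varphi=\deg_y(\varphi v^i)\le J-1$. All terms of $v^i-1$ have $y$-degree at most $-M$. So the part of $\varphi v^i$ of nonnegative $y$-degree is $\varphi$ itself, and hence $\deg\varphi\le J-1$.

Every term of $v^i$ other than $i_1\mu_0$ has $y$-degree at least $2J-Mb$ or at most $-Mb$. Therefore the part of $\varphi v^i$ with $y$-degree in $[J-Mb,\,2J-Mb-1]$ is exactly $i_1\varphi\mu_0$.

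The $z$-exponents in this product are at most $Mb+J-2<\delta$, so no reduction modulo $z^\delta-1$ occurs. Its degree is thus $\deg\varphi+J-1$. It follows that $\varphi\in K^*$ and $\deg(\varphi v^i)=J-1$. By (9), $P(i)=0$.

Together with the upper bounds for $\deg v^i$ given by (9), this proves the lemma. ∎

### 4.2. The set $Z$

Put $s=(r+1)\delta$. Write $v_k^{-1}=\sum_{j\ge0}\kappa_{kj}y_k^{-j}$ with $\kappa_{kj}\in A$, and define
$$F_k=\lambda_k+\sum_{j=0}^{\delta-1}\kappa_{kj}\,y_k^{s-j}\in A[y_k].$$
This polynomial is monic of degree $s$ in $y_k$. Choose $\lambda_k\in\mathbb Z$ so that $F_k(\zeta,y_k)$ has distinct roots for every $\zeta$ with $\zeta^\delta=1$. This excludes only finitely many values of $\lambda_k$. Let
$$Z=\{z^\delta=1,\ F_1=\dots=F_r=0\}\subset\mathbb A^{r+1}.$$
These equations define a reduced scheme of $\delta s^r<s^{r+1}$ points. If $p$ has rational coefficients, every choice can be made effectively over $\mathbb Q$.

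The series $\tilde v_k=y_k^s/F_k$ is congruent to $v_k$ modulo $y_k^{-\delta}$. By (8), every monomial of $\varphi(\tilde v^i-v^i)$ has degree less than $\deg_y\varphi$, which is at most $\deg(\varphi v^i)$. So Lemma 4.1 holds with $\tilde v$ in place of $v$.

### 4.3. Interpolation on the union of the hyperplanes

Let $O=A[y_1,\dots,y_r]$ and $\mathfrak a=(F_1,\dots,F_r)\subset O$. Let $t(n)$ be the least $m$ such that the polynomials in $z,y_1,\dots,y_r$ of degree at most $m$ surject onto $O/\mathfrak a^n$. Put $\bar n=n+r-1$.

**Lemma 4.2.** $t(n)=s\bar n+\delta-1-r-J+\chi_p(n)$ *for all $n\ge1$.*

*Proof.* **Step 1: the dual space.** The elements $y^aF^j$, with $0\le a_k<s$ and $j\in\mathbb N^r$, form an $A$-basis of $O$. Those with $|j|\ge n$ span $\mathfrak a^n$.

Let $W_n\subset\Lambda$ be the $A$-span of the elements
$$y^aF^{-i}=y^{a-si}\tilde v^i,\qquad 0\le a_k<s,\quad i\in\mathbb Z^r_{\ge1},\quad|i|\le\bar n.$$
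Their leading exponents $a-si$ are distinct, so they are $A$-independent. Hence $\dim_KW_n=\dim_KO/\mathfrak a^n$. All $y$-exponents occurring in $W_n$ are negative.

For $f\in O$ and $\Phi\in W_n$, let $\langle f,\Phi\rangle$ be the coefficient of $z^{\delta-1}(y_1\cdots y_r)^{-1}$ in $f\Phi$. If $|j|\ge n$ and $|i|\le\bar n$, then $j_k\ge i_k$ for some $k$, and $F^{j-i}$ contains no negative power of $y_k$. Thus $\langle\mathfrak a^n,W_n\rangle=0$.

For $0\le l<\delta$ and $u\in\mathbb Z_{<0}^r$, the coefficient of $z^ly^u$ in $\Phi$ is
$$\big\langle z^{\delta-1-l}\,y_1^{-u_1-1}\cdots y_r^{-u_r-1},\ \Phi\big\rangle.$$
So $W_n$ embeds in the $K$-dual of $O/\mathfrak a^n$, and equals it by dimension.

The test monomial above has degree $\delta-1-r-(l+|u|)$. The test monomials of degree at most $m$ span the image in $O$ of all polynomials of degree at most $m$. Hence a nonzero $\Phi$ annihilates these polynomials exactly when $m<\delta-1-r-\deg\Phi$. Consequently
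$$t(n)=\delta-1-r-\min_{0\ne\Phi\in W_n}\deg\Phi.$$

**Step 2: the minimum.** It remains to show that this minimum is $-s\bar n+J-\chi_p(n)$. Note that $\chi_p(n)=1$ if and only if $P(i)=0$ for some $i\in\mathbb Z_{\ge1}^r$ with $|i|=\bar n$. By Lemma 4.1, the stated value is attained by some $\Phi=F^{-i}$ with $|i|=\bar n$.

Conversely, suppose that $0\ne\Phi\in W_n$ and $\deg\Phi\le-s\bar n+J-1$. Write $\Phi=\sum_i\varphi_iF^{-i}$, where $\varphi_i\in O$ has degree less than $s$ in each $y_k$. Since the leading exponents are distinct,
$$\deg_y\Phi=\max_{\varphi_i\neq 0}\big(\deg_y\varphi_i-s|i|\big).$$
As $s>J$, every nonzero $\varphi_i$ has $|i|=\bar n$ and $\deg_y\varphi_i\le J-1<\delta$.

Fix such an $i$, and let $z^ly^u$ be a monomial of maximal degree in $\varphi_i\tilde v^i$. Its degree is at least $J-1$, so $|u|>-\delta$. Also $u_k<\delta$ for every $k$. Hence $u_k>-r\delta$ for every $k$.

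Let $i'\ne i$ be another index with $\varphi_{i'}\ne0$. Since $|i'|=|i|$, we have $i'_k>i_k$ for some $k$. Every monomial of $\varphi_{i'}F^{-i'}$ has $y_k$-exponent less than
$$\delta-s(i_k+1)=-r\delta-si_k<u_k-si_k.$$
So the monomial $z^ly^{u-si}$ of $\varphi_iF^{-i}$ does not cancel in $\Phi$. Therefore $\deg\Phi\ge-s\bar n+\deg(\varphi_i\tilde v^i)$. Lemma 4.1 now gives $\deg\Phi=-s\bar n+J-1$ and $P(i)=0$, as required. ∎

### 4.4. Proof of Theorem C

We pass from the hypersurface $z^\delta=1$ to the ambient space by induction on $n$, as in [Cu]. Let $\mathfrak b\subset K[z,y_1,\dots,y_r]$ be the ideal of $Z$. We claim that $\tau(\mathfrak b^n)=t(n)$. Clearly $\tau(\mathfrak b^n)\ge t(n)$, with equality for $n=1$.

Let $n\ge2$ and let $f$ be a polynomial. By the definition of $t(n)$,
$$f\equiv f_0+(z^\delta-1)g\pmod{\mathfrak b^n}$$
for some $g$ and some $f_0$ of degree at most $t(n)$. Since $z^\delta-1\in\mathfrak b$, we may change $g$ modulo $\mathfrak b^{n-1}$. By induction we may therefore assume $\deg g\le t(n-1)$. Lemma 4.2 gives $t(n)-t(n-1)\ge s-1\ge\delta$. So the right side has degree at most $t(n)$, which proves the claim.

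By (7) and Lemma 4.2,
$$\operatorname{reg}I_Z^{(n)}=s(n+r-1)+\delta-r-J+\chi_p(n).$$
In particular, $s$ is the $s$-invariant of $Z$. ∎

*Proof of Corollary E.* By Matiyasevich's nine unknowns theorem (see [J]), no algorithm decides whether a polynomial $Q\in\mathbb Z[T_1,\dots,T_9]$ has a zero in $\mathbb N^9$. Apply Theorem C with $r=11$ and
$$p=Q^2+(T_1+\dots+T_{11}+1-T_{10}^2)^2.$$
If $Q$ has no zero in $\mathbb N^9$, then $\chi_p=0$. If it has one, then $\chi_p$ is $0$ on non-squares and $1$ on all large squares. So $\sigma_{I_Z}$ is eventually periodic exactly when $Q$ has no zero. ∎

## 5. A non-reduced point in the plane

*Proof of Theorem D.* Let $e=\deg p$ and write
$$p(T)=\sum_{\gamma\in\mathbb N^2,\ |\gamma|\le e}c_\gamma\binom{T_1}{\gamma_1}\binom{T_2}{\gamma_2}.$$
Put $k=2e+1$, $M=k+1$, $h=2M^3$ and $d=2h$. The Laurent monomials $\varepsilon_1=x^{-M}y^{M+1}$ and $\varepsilon_2=x^{M^2}y^{1-M^2}$ have degree one. Define
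$$f_1=x^d(1+\varepsilon_1),\qquad f_2=y^d(1+\varepsilon_2),\qquad g=x^hy^{h+k}\sum_\gamma c_\gamma\varepsilon^{-\gamma}.$$
These are polynomials, and every term of $g$ has degree at least $d+e+1$.

Let $\mathfrak q\subset K[x,y]$ be generated by $f_1,f_2,g$ and all monomials of degree at least $d+k$ other than $x^hy^{h+k}$. It is $(x,y)$-primary. Let $I$ be the homogeneous ideal of the corresponding subscheme of $\mathbb P^2$.

Fix $n\ge1$. Call a monomial *special* if it has degree $dn+k$ and its $x$-exponent is congruent to $h$ modulo $d$. The special monomials are
$$w_a=x^{h+da_1}y^{h+k+da_2},\qquad a\in\mathbb N^2,\ |a|=n-1.$$

**Step 1: $\mathfrak q^n$ contains every non-special monomial of degree at least $dn+k$.** Such a monomial can be written $x^{da_1}y^{da_2}w$, with $|a|=n-1$ and $w$ a monomial generator of $\mathfrak q$. It differs from $f^aw\in\mathfrak q^n$ by monomials of higher degree. Since $\mathfrak q^n$ contains a power of $(x,y)$, descending induction on the degree proves the assertion.

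**Step 2: the remaining elements of $\mathfrak q^n$.** As a vector space, $\mathfrak q^n$ is spanned by products of a monomial $x^\alpha y^\beta$ with $n$ generators. If such a product involves a monomial generator, or two factors $g$, then it is a combination of the monomials in Step 1. The other products have one of two forms:

* (I) $x^\alpha y^\beta f^a$ with $|a|=n$. Its terms are multiples of $x^{da_1}y^{da_2}x^\alpha y^\beta\varepsilon^{\eta}$, with $\eta\in\mathbb N^2$.
* (II) $x^\alpha y^\beta gf^a$ with $|a|=n-1$. Its terms are $c_\gamma\binom{a_1}{\gamma'_1}\binom{a_2}{\gamma'_2}\,w_a\,x^\alpha y^\beta\varepsilon^{\eta}$, with $\gamma'\in\mathbb N^2$ and $\eta=\gamma'-\gamma$.

In a term of degree at most $dn+k$, the integers $\alpha,\eta_1,\eta_2$ lie in $[-k,k]$. Hence
$$\omega=\alpha-M\eta_1+M^2\eta_2$$
satisfies $-M^3<\omega<M^3$, and $\omega=0$ only if $\alpha=0$ and $\eta=0$. The $x$-exponent of the term is congruent modulo $d=4M^3$ to $\omega$ in case (I), and to $h+\omega$ in case (II). This has two consequences.

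(a) The monomial $x^{M^3}y^{dn+k-1-M^3}$ occurs in no element of $\mathfrak q^n$.

(b) A special monomial can occur only in case (II), with $\alpha=\beta=0$ and $\gamma'=\gamma$. The special part of $gf^a$ is therefore
$$\sum_\gamma c_\gamma\binom{a_1}{\gamma_1}\binom{a_2}{\gamma_2}\,w_a=p(a)\,w_a.$$

**Step 3: conclusion.** Step 1 gives $\tau(\mathfrak q^n)\le dn+k$, and (a) gives $\tau(\mathfrak q^n)\ge dn+k-1$. By Step 1 and (b),
$$K[x,y]\big/\big(\mathfrak q^n+K[x,y]_{\le dn+k-1}\big)\cong\bigoplus_{|a|=n-1}K/p(a)K.$$
Hence $\tau(\mathfrak q^n)=dn+k-1+\chi_p(n)$, and (7) completes the proof. ∎
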